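\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsmath,enumerate,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\<{\langle}
\def\>{\rangle}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\T{\mathbf{T}}
\def\HH{\mathcal{H}}
\def\Cb{\overline{\mathcal{C}}}
\def\D{\mathcal{D}}
\def\N{\mathcal{N}}
\def\Sp{\mathcal{S}}
\def\Arg{\operatorname{Arg}}
\def\ord{\operatorname{ord}}
\def\area{\operatorname{area}}

\title{The spine of a coamoeba is a dimer model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
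We attach to a Laurent polynomial a tropical theta function whose corner locus, the spine, lies in the closed coamoeba. For every curve in $(\CC^\times)^2$ with simple shell, the spine is a consistent dimer model whose characteristic polygon is the Newton polygon of the curve. The closed coamoeba retracts onto this dimer model with some of its faces filled in. In every dimension, the construction yields coamoeba versions of the order map and of the Passare--Rullg{\aa}rd retraction.
\end{abstract}

\maketitle

\section{Introduction}

A dimer model is a bipartite graph on the real two-torus $\T^2$ whose faces are discs. A consistent dimer model encodes a quiver gauge theory, and a noncommutative resolution of the toric Calabi--Yau threefold defined by its characteristic polygon $\N$. The mirror of this threefold is governed by a curve $V\subset(\CC^\times)^2$ with Newton polygon $\N$. Feng, He, Kennaway, and Vafa \cite{FHKV08} proposed that the dimer model can be read off from the coamoeba of $V$, which is the image of $V$ in $\T^2$ under the argument map.

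In the cases treated in \cite{FU10,UY11,UY13}, this works as follows. The closed coamoeba $\Cb$ contains an arrangement of lines $\HH$, its shell. The algorithm of Hanany and Vegh \cite{HV07} turns $\HH$ into a dimer model, and $\Cb$ retracts onto it. Forsg{\aa}rd \cite{For19} showed how special this picture is. The algorithm needs an \emph{admissible} arrangement, and some polygons have none (see also \cite{Hol22}). Even when Yang--Baxter modifications are allowed, the retraction exists only if $\T^2\setminus\Cb$ has $2\area(\N)$ components, the largest number possible \cite{FJ14}. Consistent dimer models do exist for all polygons \cite{Gul08,IU15}, but these constructions make no reference to a curve.

Our purpose is to show that the proposal of \cite{FHKV08} holds for all polygons, with no assumption on the number of components. \emph{The closed coamoeba of every curve with simple shell contains a consistent dimer model, which is given by a closed formula.} The only thing that can go wrong is that the coamoeba covers some of the faces.

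Let $f$ define $V$, and let $e_1,\dots,e_m$ be the primitive lattice segments of $\partial\N$, viewed as vectors and listed counterclockwise from a vertex. Up to a monomial, the truncation of $f$ to an edge is a product of binomials $1+r_jz^{e_j}$, one for each segment of that edge. As $r_1\cdots r_m=1$, we can write $\arg r_j=2\pi b_j$ with $b_1+\dots+b_m=0$. Given positive weights $s_j$, define a function on $\T^2=\RR^2/\ZZ^2$ by
\begin{equation}\label{eqn:theta}
\vartheta(\theta)=\min\bigg\{\sum_{j=1}^m\frac{\big(\<e_j,\theta\>+b_j-y_j\big)^2}{s_j}\ \bigg|\ y\in\ZZ^m,\ y_1+\dots+y_m=0\bigg\}.
\end{equation}
Up to sign and a quadratic term, $\vartheta$ is the restriction of a tropical theta function \cite{MZ08} of the root lattice $A_{m-1}$. We call the set $\Sp$ where $\vartheta$ is not differentiable the \emph{spine}.

The weights are \emph{convex} if $s_j$ depends only on the vector $e_j$, and each point $e_j/s_j$ is a vertex of the convex hull of these points. The Euclidean lengths $s_j=|e_j|$ are an example. The shell is \emph{simple} if no point lies on three of its lines, counted with multiplicity.

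\begin{theorem}\label{thm:Main}
Let $f$ be a bivariate polynomial with two-dimensional Newton polygon $\N$ and simple shell. For all convex weights outside a countable union of hyperplanes, the following hold.
\begin{enumerate}[\rm(a)]
\item The spine $\Sp$ is a trivalent graph with exactly $2\area(\N)$ faces, all convex. After some of its edges are bisected, it is a consistent dimer model with characteristic polygon $\N$.
\item The spine is contained in $\Cb$, and each face contains at most one component of\/ $\T^2\setminus\Cb$. The union of $\Sp$ and the faces which contain no such component is a strong deformation retract of\/ $\Cb$.
\item The zigzag paths are homotopic, inside $\Cb$, to the lines of the shell.
\end{enumerate}
\end{theorem}

Part (a) uses nothing but the line arrangement. Thus \eqref{eqn:theta} is a form of the Hanany--Vegh algorithm which accepts any simple arrangement, and which involves no search through Yang--Baxter modifications as in \cite{Sti08,For19}.

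When no face is filled in we recover Forsg{\aa}rd's criterion, which corresponds to the equivalence of (i) and (ii) below. We also find that the coamoeba then captures the curve itself.

\begin{theorem}\label{thm:Maximal}
In the situation of Theorem~\ref{thm:Main}, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item The set $\T^2\setminus\Cb$ has $2\area(\N)$ components.
\item The spine is a deformation retract of\/ $\Cb$.
\item The curve $V$ is smooth, and $\Arg\colon V\to\Cb$ is a homotopy equivalence.
\end{enumerate}
\end{theorem}

The word spine is borrowed from the theory of amoebas. There, the order map \cite{FPT00} labels the components of the complement by lattice points, and the amoeba retracts onto a tropical hypersurface built from these labels \cite{PR04}. For coamoebas, an order map was constructed in \cite{FJ15} for the lopsided components. A Ronkin type function was introduced in \cite{JS17}, but it describes the shell. We obtain both the labels and the retraction, in every dimension.

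\begin{theorem}\label{thm:AllDimensions}
Let $f$ be a polynomial in $n\geq2$ variables with $n$-dimensional Newton polytope, and assume that $\Cb\neq\T^n$. There is an injective order map from the components of the complement of\/ $\Cb$, lifted to $\RR^n$, to a lattice $\Lambda$. Its image defines a periodic tropical hypersurface which is a strong deformation retract of\/ $\Cb$.
\end{theorem}

For curves as in Theorem~\ref{thm:Main}, the orders lie in an explicit set with exactly $2\area(\N)$ elements, see Corollary~\ref{cor:Zonotope}. We do not determine which polygons admit a polynomial satisfying the conditions of Theorem~\ref{thm:Maximal}.

The combinatorial part of this paper has two close relatives. Galashin \cite{Gal18} identified trivalent reduced plabic graphs in a disc with the horizontal sections of fine zonotopal tilings of a three-dimensional cyclic zonotope. Section~\ref{sec:Graphs} can be viewed as a periodic counterpart of one direction of his theorem, with a direct proof. Borisov and Hua \cite{BH09} rescaled the edges of a polygon into convex position, and used a zonotope of the kind in Corollary~\ref{cor:Zonotope}, to construct exceptional collections on toric del Pezzo stacks.

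\section{The order map and the spine}\label{sec:Spine}

In this section $f(z)=\sum_\alpha c_\alpha z^\alpha$ is a Laurent polynomial in $n\geq 2$ variables, with $n$-dimensional Newton polytope $\N$ and zero locus $V\subset(\CC^\times)^n$. We put $\T=\RR/\ZZ$ and $\Arg(z)=\frac1{2\pi}(\arg z_1,\dots,\arg z_n)$. The closed coamoeba $\Cb$ is the closure of $\Arg(V)$. Subsets of $\T^n$ are identified with periodic subsets of $\RR^n$.

Orient the edges of $\N$. If the edge $\Gamma$ runs from $v$ to $v'$, then the terms of $f$ with exponents on $\Gamma$ add up to
\[
f_\Gamma(z)=c_vz^v\prod_{j\in J_\Gamma}\big(1+r_jz^{e_j}\big),
\]
where each $e_j$ is the primitive vector in the direction $v'-v$. Let $J$ be the disjoint union of the sets $J_\Gamma$. Let $W\subset\RR^J$ be the space of all $x$ for which there is a real function $\phi$ on the vertices of $\N$ with
\[
\sum_{j\in J_\Gamma}x_j=\phi(v')-\phi(v)\quad\text{for every edge }\Gamma,
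\]
and put $\Lambda=W\cap\ZZ^J$. For $n=2$ we orient $\partial\N$ counterclockwise, and then $W$ is the hyperplane $\sum x_j=0$.

Since $c_{v'}=c_v\prod_{j\in J_\Gamma}r_j$, we can choose $b\in W$ such that $2\pi b_j$ is an argument of $r_j$ for each $j$. This vector is unique modulo $\Lambda$. Define
\[
E\theta=\big(\<e_j,\theta\>\big)_{j\in J},\qquad \ell(\theta)=E\theta+b.
\]
Both maps are injective with values in $W$, and $E\ZZ^n\subset\Lambda$.

The \emph{shell} $\HH$ is the union of the sets $H_j=\{\ell_j\in\frac12+\ZZ\}$. Its \emph{cells} are the nonempty sets among
\[
P_y=\big\{\theta\in\RR^n\ \big|\ |\ell_j(\theta)-y_j|<\tfrac12\text{ for all }j\big\},\qquad y\in\ZZ^J.
\]
We use two known facts. The first is that $\HH\subset\Cb$, see \cite{Joh13,NS13}. The second is \cite[Lemma 2.3]{FJ15}: if a segment in $\RR^n$ has its endpoints outside $\Cb$ and meets $\Cb$, then it meets $\HH$. Together they show that each component of $\RR^n\setminus\Cb$ is convex and lies in a cell, and that no cell contains two components.

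\begin{definition}
The \emph{order} $\ord(\Theta)$ of a component $\Theta$ of $\RR^n\setminus\Cb$ is the vector $y$ such that $\Theta\subset P_y$.
\end{definition}

Thus $\ord$ is injective, and $\ord(\Theta+\mu)=\ord(\Theta)+E\mu$ for $\mu\in\ZZ^n$.

\begin{lemma}\label{lem:Order}
The order map takes values in $\Lambda$.
\end{lemma}

\begin{proof}
Let $\theta\in P_y\setminus\Cb$, and write $z=\exp(x+2\pi i\theta)$. As a function of $x\in\RR^n$, the polynomial $f(z)$ has no zeros, so it has a continuous argument $2\pi\Phi(x)$. For a vertex $v$ of $\N$, the set
\[
U_v=\Big\{x\ \Big|\ \sum_{\alpha\neq v}|c_\alpha|e^{\<\alpha-v,x\>}<|c_v|\Big\}
\]
is nonempty and convex, and $f(z)/(c_vz^v)$ has positive real part on it. Hence there is a constant $\phi(v)$ such that $2\pi(\Phi-\phi(v))$ is the principal argument of this quotient on $U_v$.

Let $\Gamma$ be an edge from $v$ to $v'$. Choose $\xi$ such that $\<\cdot,\xi\>$ attains its maximum over $\N$ exactly on $\Gamma$, and choose $d$ with $\<v'-v,d\>>0$. Consider the segment $x=R\xi+td$, where $|t|\leq T$. Since $\theta\notin\HH$, the truncation $f_\Gamma$ has no zeros on it, and $f/f_\Gamma\to1$ uniformly on it as $R\to\infty$.

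Let first $R$ and then $T$ tend to infinity. The endpoints of the segment eventually lie in $U_v$ and $U_{v'}$, and the values of $\Phi$ at these points tend to $\phi(v)$ and $\phi(v')$. The change along the segment in the argument of $1+r_jz^{e_j}$ tends to $2\pi(\ell_j(\theta)-y_j)$. Therefore
\[
\sum_{j\in J_\Gamma}\big(\ell_j(\theta)-y_j\big)=\phi(v')-\phi(v).
\]
This says that $\ell(\theta)-y\in W$. As $\ell(\theta)\in W$, we get $y\in\Lambda$.
\end{proof}

Fix positive weights $s_j$, and let $q(x)=\sum_jx_j^2/s_j$. For a nonempty set $Y\subset\Lambda$ with $Y+E\ZZ^n=Y$, put
\[
\vartheta_Y(\theta)=\min_{y\in Y}q\big(\ell(\theta)-y\big).
\]
A vector $y$ attaining this minimum is a \emph{minimizer} at $\theta$. The function $\vartheta_Y$ is continuous and periodic, hence bounded. The difference $\vartheta_Y-q\circ\ell$ is a minimum of affine functions, of which only finitely many matter on any bounded set. Its corner locus $\Sp_Y$ is therefore a periodic tropical hypersurface.

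The components of $\RR^n\setminus\Sp_Y$ are the \emph{faces}. They are open convex polyhedra, and a minimizer at one point of a face is a minimizer on the whole face. The faces are bounded because $\vartheta_Y$ is. In particular, each face is disjoint from its translates, so it embeds in $\T^n$.

\begin{definition}
The \emph{spine} of $\Cb$ is $\Sp=\Sp_\Lambda$.
\end{definition}

For $n=2$ this is the corner locus of \eqref{eqn:theta}.

\begin{proposition}\label{pro:Retraction}
The cells $P_y$ with $y\in Y$ lie in pairwise distinct faces of $\Sp_Y$. If\/ $Y$ contains the image of the order map, then the union of $\Sp_Y$ and the faces contained in $\Cb$ is a strong deformation retract of\/ $\Cb$.
\end{proposition}

\begin{proof}
For $\theta\in P_y$, each $y_j$ is the unique integer closest to $\ell_j(\theta)$. So if $y\in Y$, then $y$ is the unique minimizer on $P_y$. This proves the first claim.

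Assume that $Y$ contains all orders. Then $\Sp_Y\subset\Cb$, and a face $F$ which is not contained in $\Cb$ contains exactly one component $\Theta$ of the complement. Choose a point $p\in\Theta$, and push $\overline F\setminus\Theta$ radially away from $p$ onto $\partial F$. Since $\Theta$ is convex, no point enters $\Theta$ on the way. With a periodic choice of the points $p$, these homotopies define the required retraction in $\T^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AllDimensions}]
Let $Y$ be the image of the order map, which lies in $\Lambda$ by Lemma~\ref{lem:Order}. A face of $\Sp_Y$ with minimizer $y$ is the interior of the set where $y$ is a minimizer, so it contains the component of order $y$. Hence no face is contained in $\Cb$, and Proposition~\ref{pro:Retraction} retracts $\Cb$ onto $\Sp_Y$.
\end{proof}

\section{The dimer model of a line arrangement}\label{sec:Graphs}

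From now on $n=2$, $J=\{1,\dots,m\}$, and $Y=\Lambda$. The polynomial plays no role in this section, and we allow $b$ to be any vector in $\RR^m$. The line $H_j$ is oriented by $Me_j$, where $M$ is clockwise rotation by a right angle. The \emph{index} of the cell $P_y$ is $y_1+\dots+y_m$.

We assume that the weights are convex, and write $u_j=e_j/s_j$. Since $\sum s_ju_j=0$, the origin is an interior point of the polygon with vertices $u_j$. Consequently,
\begin{equation}\label{eqn:Orientation}
\text{if $i<j<k$ and $u_i,u_j,u_k$ are distinct, they form a counterclockwise triangle.}
\end{equation}

\subsection{Moving the lines}
Let $H_j$ move, so that at time $t$ it is given by $\ell_j+ts_j\in\frac12+\ZZ$. Its lifts to $\RR^2$ are indexed by the pairs $\alpha=(j,k)$ with $k\in\ZZ$. The lift $\alpha$ passes through $\theta$ at time
\[
\tau_\alpha(\theta)=\frac{k-\frac12-\ell_j(\theta)}{s_j}.
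\]
This is an affine function with gradient $-u_j$.

To $y\in\ZZ^m$ we attach the set $I_y=\{(j,k)\mid k\leq y_j\}$. Since $(k-\ell_j)^2-(k-1-\ell_j)^2=2s_j\tau_{(j,k)}$, we have
\begin{equation}\label{eqn:Exchange}
q(\ell-y')-q(\ell-y)=2\sum_{\beta\in I_{y'}\setminus I_y}\tau_\beta-2\sum_{\alpha\in I_y\setminus I_{y'}}\tau_\alpha.
\end{equation}
For $y,y'\in\Lambda$ the two sums have equally many terms. The next lemma is a weighted form of the usual rule for finding a closest point in $A_{m-1}$, cf.\ \cite{CS82}.

\begin{lemma}\label{lem:Minimizers}
A vector $y\in\Lambda$ is a minimizer at $\theta$ if and only if there is a $t\in\RR$ such that
\begin{equation}\label{eqn:Threshold}
\tau_\alpha(\theta)\leq t\leq\tau_\beta(\theta)\quad\text{for all }\alpha\in I_y\text{ and }\beta\notin I_y.
\end{equation}
In this case, put $K=\{\alpha\mid\tau_\alpha(\theta)=t\}$. The minimizers at $\theta$ are obtained by replacing the subset $I_y\cap K$ of $I_y$ by an arbitrary subset of $K$ of the same size.
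\end{lemma}

\begin{proof}
The numbers $\tau_{(j,k)}(\theta)$ increase strictly with $k$. So if no such $t$ exists, then $\tau_{(i,y_i)}(\theta)>\tau_{(j,y_j+1)}(\theta)$ for some $i\neq j$. By \eqref{eqn:Exchange}, lowering $y_i$ and raising $y_j$ by one decreases $q(\ell(\theta)-y)$.

If \eqref{eqn:Threshold} holds, then \eqref{eqn:Exchange} is nonnegative at $\theta$ for all $y'\in\Lambda$. It vanishes exactly when $I_y$ and $I_{y'}$ agree outside $K$. The elements of $K$ have distinct first coordinates, so each replacement gives a set of the form $I_{y'}$.
\end{proof}

We call the pair $(b,s)$ \emph{generic} if the functions $\tau_\alpha$ are pairwise distinct and no four of them agree at a point.

\begin{lemma}\label{lem:Generic}
If the arrangement $\HH$ is simple, then $(b,s)$ is generic for all convex weights outside a countable union of hyperplanes.
\end{lemma}

\begin{proof}
The convex weights form an open subset of a vector space with one coordinate for each edge of $\N$. No two lines of $\HH$ coincide, as a third line would cross them in a triple point. Hence the $\tau_\alpha$ are distinct, and those which agree at a point belong to distinct vectors $e_j$.

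Fix four pairs $(j,k_j)$ with distinct $e_j$. The two coordinates of the $e_j$ and the numbers $k_j-\frac12-b_j$ form three vectors in $\RR^4$. They are linearly independent, because the $e_j$ span $\RR^2$ and the four lines have no common point. If the four functions have a common value $t$ at some point, then $t\neq0$, and so the four weights lie in the span of these three vectors.
\end{proof}

Until Proposition~\ref{pro:Bound}, we assume that $(b,s)$ is generic. Let $\theta$ be a point with more than one minimizer. Then $K$ has two or three elements, and $I_y\cap K$ is a proper nonempty subset of $K$. Near $\theta$, up to adding a smooth function, $\vartheta$ is one of
\[
2\min(\tau_\alpha,\tau_\beta),\qquad 2\min(\tau_\alpha,\tau_\beta,\tau_\gamma),\qquad -2\max(\tau_\alpha,\tau_\beta,\tau_\gamma).
\]
The gradients involved are distinct, and by \eqref{eqn:Orientation} no three of them are collinear. Hence $\Sp$ is a trivalent graph with straight edges. Each face has a unique minimizer $y$, and we denote it by $F_y$. Moreover, every minimizer at $\theta$ belongs to a face adjacent to $\theta$.

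In the first case, $\theta$ lies on an edge, which we \emph{label} by $\{\alpha,\beta\}$. Crossing this edge exchanges $\alpha$ and $\beta$ in $I_y$. In the other two cases $\theta$ is a vertex, and its edges are labeled by the three pairs in $K$. We color the vertex \emph{black} if $|I_y\cap K|=1$ and \emph{white} if $|I_y\cap K|=2$.

\begin{definition}
The dimer model $G$ is obtained from $\Sp$ by inserting, on each edge whose endpoints have the same color, a divalent vertex of the other color.
\end{definition}

\subsection{Zigzag paths}
A \emph{zigzag path} turns maximally left at black vertices and maximally right at white vertices. Following \cite[Definition 3.5]{IU11}, a dimer model is \emph{consistent} if
\begin{enumerate}[$a$)]
\item no zigzag path is homologically trivial,
\item no zigzag path intersects itself in the universal cover, and
\item whenever two zigzag paths in the universal cover have two intersections, they pass through them in opposite orders.
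\end{enumerate}
Here, intersections take place along common edges.

For $\alpha=(j,k)$, let $\Omega_\alpha\subset\RR^2$ be the union of the closed faces $\overline F_y$ with $\alpha\in I_y$. Its boundary $Z_\alpha$ is the union of the edges whose label contains $\alpha$. We orient $Z_\alpha$ so that $\Omega_\alpha$ lies to its left.

Since $u_j$ is a vertex, we can choose a vector $\nu_j$ with
\begin{equation}\label{eqn:Exposed}
\<u_j-u_i,\nu_j\>>0\quad\text{whenever }u_i\neq u_j.
\end{equation}
Summing these inequalities with the weights $s_i$ shows that $\<u_j,\nu_j\>>0$.

\begin{lemma}\label{lem:Monotone}
The set $Z_\alpha$ is a single embedded path, which $\theta\mapsto\det(\theta,\nu_j)$ maps bijectively and increasingly onto $\RR$. Furthermore, $\Omega_\alpha=Z_\alpha+\RR_{\geq0}\,\nu_j$.
\end{lemma}

\begin{proof}
Each vertex of $\Sp$ lies on zero or two edges of $Z_\alpha$, so $Z_\alpha$ is a disjoint union of embedded paths. Consider an edge labeled $\{\alpha,\beta\}$, with $\beta=(i,l)$. The set $\Omega_\alpha$ lies on the side where $\tau_\alpha<\tau_\beta$, so its inward normal is $u_j-u_i$. Hence the edge is traversed in the direction
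\begin{equation}\label{eqn:Direction}
d=M(u_j-u_i),\qquad\text{and}\qquad\det(d,\nu_j)=\<u_j-u_i,\nu_j\>>0.
\end{equation}
There are finitely many edges up to translation. It follows that $\det(\cdot,\nu_j)$ maps each component of $Z_\alpha$ bijectively and increasingly onto $\RR$.

A line with direction $\nu_j$ which avoids the vertices meets every component, and it enters $\Omega_\alpha$ at each intersection. As it never leaves $\Omega_\alpha$, there is at most one component.

Finally, $\vartheta$ is bounded, so $|\ell_j-y_j|$ is bounded on $F_y$, uniformly in $y$. Thus $\Omega_\alpha$ contains all points where $\ell_j$ is sufficiently large, and none where it is sufficiently small. In particular, $Z_\alpha$ is not empty.
\end{proof}

\begin{proposition}\label{pro:Consistent}
The dimer model $G$ is consistent. It has $m$ zigzag paths $Z_1,\dots,Z_m$, with homology classes $Me_1,\dots,Me_m$, and its characteristic polygon is $\N$.
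\end{proposition}

\begin{proof}
At a trivalent black vertex of $Z_\alpha$, exactly one of the three faces lies in $\Omega_\alpha$, so the path turns left. At a trivalent white vertex exactly one face lies outside $\Omega_\alpha$, so the path turns right. Hence $Z_\alpha$ is a zigzag path. An edge labeled $\{\alpha,\beta\}$ is traversed by $Z_\alpha$ and $Z_\beta$ in opposite directions, so there are no other zigzag paths in $\RR^2$.

Translation by $\mu\in\ZZ^2$ maps $Z_{(j,k)}$ to $Z_{(j,k+\<e_j,\mu\>)}$. Since $e_j$ is primitive, the paths $Z_{(j,k)}$ are the lifts of one closed path $Z_j$, whose class is $\pm Me_j$. The sign is positive, because $\ell_j$ is large on the left of the path. This proves $a$), and $b$) is part of Lemma~\ref{lem:Monotone}.

The common edges of $Z_\alpha$ and $Z_\beta$ all lie on the straight line $\{\tau_\alpha=\tau_\beta\}$. Let $d$ be as in \eqref{eqn:Direction}. The function $\det(\cdot,\nu_j)$ increases both along $Z_\alpha$ and in the direction $d$. Therefore $Z_\alpha$ visits the common edges in the order given by $d$. By symmetry, $Z_\beta$ visits them in the order given by $-d$. This proves $c$).

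A consistent dimer model is properly ordered \cite[\S4]{IU11}. For a properly ordered dimer model, the classes of the zigzag paths are the outward normals of the primitive boundary segments of the characteristic polygon \cite[Theorem 3.3]{Gul08}. That polygon is therefore $\N$, up to translation.
\end{proof}

\begin{proposition}\label{pro:Homotopy}
Let $\D\subset\T^2$ be the complement of the cells of index zero. Then $\Sp\subset\D$, and $Z_j$ is homotopic to $H_j$ inside $\D$.
\end{proposition}

\begin{proof}
If $P_y$ has index zero, then $y\in\Lambda$ and $P_y\subset F_y$, as in Proposition~\ref{pro:Retraction}. This gives the inclusion. Let $\alpha=(j,k)$. For $\theta$ in such a cell,
\[
\theta\in\Omega_\alpha\iff k\leq y_j\iff\tau_\alpha(\theta)<0.
\]
Each line with direction $\nu_j$ enters $\Omega_\alpha$ at its only point on $Z_\alpha$. It enters the half-plane $\{\tau_\alpha<0\}$ at its only point on $\{\tau_\alpha=0\}$. By the equivalence above, the segment between these two points meets no cell of index zero. Sliding along these segments is a homotopy from $Z_\alpha$ to a lift of $H_j$. It commutes with translation by $Me_j$, so it descends to $\T^2$.
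\end{proof}

\subsection{The number of faces}
The following count can be deduced from \cite[Theorem 3.1]{Gul08}. We give a direct proof, using a map modeled on the plabic tilings of \cite{OPS15}.

\begin{proposition}\label{pro:Count}
In $\T^2$, the graph $\Sp$ has $4\area(\N)$ vertices and $2\area(\N)$ faces.
\end{proposition}

\begin{proof}
Let $w_1,\dots,w_m\in\RR^2$ be arbitrary. Map the triangulation of $\RR^2$ dual to $\Sp$ to the plane, by sending the vertex dual to $F_y$ to $\sum y_jw_j$ and extending affinely over the triangles. Translating the source by $\mu\in\ZZ^2$ translates the image by $B\mu=\sum\<e_j,\mu\>w_j$. Hence the signed areas of the images of the triangles in a fundamental domain add up to
\begin{equation}\label{eqn:CauchyBinet}
\det B=\sum_{i<j}\det(e_i,e_j)\det(w_i,w_j).
\end{equation}

Consider a vertex of $\Sp$, and let $i<j<k$ be the first coordinates of the elements of $K$. Near the vertex, the three faces form the normal fan of the triangle $u_iu_ju_k$ if the vertex is black, and the negative of this fan if it is white. By \eqref{eqn:Orientation}, the counterclockwise order of the faces is $i,j,k$ in both cases. Their images are, up to translation, the points $w_i,w_j,w_k$ or their negatives. So the vertex contributes
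\[
\tfrac12\big(\det(w_i,w_j)+\det(w_j,w_k)-\det(w_i,w_k)\big)
\]
to \eqref{eqn:CauchyBinet}.

The functions $\det(w_i,w_j)$ with $i<j$ are linearly independent. Comparing the sums of their coefficients, we find that half the number of vertices equals $\sum_{i<j}\det(e_i,e_j)=2\area(\N)$. By Euler's formula, a trivalent graph on $\T^2$ whose faces are discs has half as many faces as vertices.
\end{proof}

\begin{proposition}\label{pro:Bound}
For every $b$ and all convex weights, the spine has at most $2\area(\N)$ faces in $\T^2$.
\end{proposition}

\begin{proof}
Choose one point of $\RR^2$ over each face in $\T^2$. Minimizers at two different chosen points are distinct modulo $E\ZZ^2$. Perturb $(b,s)$ to a generic pair. If the perturbation is small, then each new minimizer at a chosen point is one of the old minimizers there. Every new minimizer belongs to a face of the new spine, so Proposition~\ref{pro:Count} gives the bound.
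\end{proof}

Together with Lemma~\ref{lem:Order} and Proposition~\ref{pro:Retraction}, this gives another proof of the bound of \cite{FJ14} on the number of components of $\T^2\setminus\Cb$.

\section{Intermezzo: Comparison with the Hanany--Vegh algorithm}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.5]
\fill[gray!25] (-4,-1) rectangle (-1,1);
\fill[gray!25] (1,-1) rectangle (4,1);
\fill[gray!25] (-1,1) rectangle (1,4);
\fill[gray!25] (-1,-4) rectangle (1,-1);
\draw (-4,-4) rectangle (4,4);
\draw[dashed] (-1,-4)--(-1,4) (1,-4)--(1,4) (-4,-1)--(4,-1) (-4,1)--(4,1);
\draw[very thick] (2,0)--(0,2)--(-2,0)--(0,-2)--cycle;
\draw[very thick] (2,0)--(4,0) (-2,0)--(-4,0) (0,2)--(0,4) (0,-2)--(0,-4);
\filldraw[fill=white] (2,0) circle (0.22);
\filldraw[fill=white] (-2,0) circle (0.22);
\fill (0,2) circle (0.22);
\fill (0,-2) circle (0.22);
\end{tikzpicture}
\caption{The shell (dashed), the cells of nonzero index (gray), and the spine in Example~\ref{ex:Square}.}
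\label{fig:Square}
\end{figure}

\begin{example}\label{ex:Square}
For $f(z)=1+z_1+z_2+iz_1z_2$ we have
\[
\ell(\theta)=\big(\theta_1,\ \theta_2+\tfrac14,\ -\theta_1-\tfrac14,\ -\theta_2\big).
\]
Take all weights equal to one. The spine has two faces, namely the square $|\theta_1-\frac38|+|\theta_2-\frac38|<\frac14$ and an octagon, see Figure~\ref{fig:Square}. Contracting the two edges whose endpoints have the same color gives the usual square lattice dimer model.
\end{example}

\begin{remark}
The example is typical of admissible arrangements, for which all indices lie in $\{-1,0,1\}$. On a cell $P_y$ of index one, Lemma~\ref{lem:Minimizers} obtains a minimizer by removing from $I_y$ an element with the largest $\tau_\alpha$. For Euclidean weights, this is the side of $P_y$ nearest to $\theta$. So the spine meets $P_y$ in its medial axis, a tree with white vertices which joins the corners of $P_y$. Likewise, a cell of index $-1$ contains a tree with black vertices. Contracting the inner edges of these trees gives the dimer model of \cite{HV07}.
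\end{remark}

\begin{example}
The pentagon with vertices $(0,0)$, $(1,0)$, $(k+1,1)$, $(1,2)$, and $(0,1)$ has no admissible arrangement when $k\geq5$, by \cite[\S4]{For19}. Nevertheless, for every polynomial with this Newton polygon and simple shell, the closed coamoeba contains a consistent dimer model with $2k+3$ faces.
\end{example}

\section{The dimer model inside the coamoeba}

We return to the arrangement defined by a polynomial $f$, so that $b\in W$.

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
By Lemma~\ref{lem:Generic}, we may assume that $(b,s)$ is generic. Part (a) follows from Propositions~\ref{pro:Consistent} and~\ref{pro:Count}. Part (b) follows from Lemma~\ref{lem:Order} and Proposition~\ref{pro:Retraction} with $Y=\Lambda$. Lemma~\ref{lem:Order} also shows that $\D\subset\Cb$, so part (c) follows from Proposition~\ref{pro:Homotopy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Maximal}]
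Let $c$ be the number of components of $\T^2\setminus\Cb$. By Theorem~\ref{thm:Main}, the closed coamoeba retracts onto the torus with $c$ of the $2\area(\N)$ faces removed. Hence $\chi(\Cb)=-c$, and (i) is equivalent to (ii).

Since the shell is simple, the numbers $r_j$ belonging to any one edge are distinct. So the closure of $\{f=0\}$ in the toric surface of $\N$ meets the toric boundary transversally, in $m$ smooth points. Every component meets the boundary, so the curve is reduced. It is also connected, being an ample divisor, and its arithmetic genus is the number $g$ of interior lattice points of $\N$. By Pick's formula,
\begin{equation}\label{eqn:Pick}
2g+m-2=2\area(\N).
\end{equation}
If $V$ is smooth, then $\chi(V)=-2\area(\N)$. Thus (iii) implies (i).

Now assume (ii). Let $\widehat V$ be the compact surface obtained from the normalization of $V$ by adding a boundary circle at each of the $m$ punctures. Near the $j$th puncture, take monomial coordinates $z^{e_j}$ and $w$, where $w$ vanishes on the toric boundary. The curve is a graph $z^{e_j}=h(w)$ with $h(0)=-1/r_j$. Hence $\Arg$ extends to a map $\widehat V\to\Cb$ which sends the $j$th boundary circle homeomorphically onto $H_j$.

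Let $\Sigma$ be obtained from $G$ by gluing one end of an annulus along each zigzag path. Every edge is traversed once in each direction, and the link of every vertex is a circle. So $\Sigma$ is a connected oriented surface with $m$ boundary circles, and it retracts onto $G$. It is the untwisted surface of \cite{FHKV08}. Its fundamental group is free of rank $2\area(\N)+1$.

Consider the composition
\[
\psi\colon\widehat V\longrightarrow\Cb\longrightarrow G\longrightarrow\Sigma,
\]
in which the last two maps are homotopy equivalences. By Theorem~\ref{thm:Main}(c), we can deform $\psi$ so that it restricts to a homeomorphism $\partial\widehat V\to\partial\Sigma$.

The degree of $\psi$ on a component of $\widehat V$ can be computed over any boundary circle of $\Sigma$. It is $\pm1$ if that circle comes from the component, and $0$ otherwise. Each component has at least one boundary circle, and so it must have all of them. Hence $\widehat V$ is connected and $\psi$ has degree $\pm1$.

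A map of degree $\pm1$ does not lift to a nontrivial connected cover, so $\psi$ is surjective on fundamental groups. The group $\pi_1(\widehat V)$ is free of rank $2g'+m-1$, where $g'\leq g$ is the geometric genus. By \eqref{eqn:Pick}, surjectivity forces $g'=g$, which means that $V$ is smooth.

A surjection between free groups of the same finite rank is an isomorphism. Both surfaces are aspherical, so $\psi$ is a homotopy equivalence. Therefore so is $\Arg\colon V\to\Cb$.
\end{proof}

\section{The zonotope}

The order map of an amoeba takes values in the lattice points of the Newton polygon. We end with the corresponding statement for coamoebas of curves. It also lists the faces of $G$, that is, the gauge groups of the quiver theory, without drawing the graph. Let
\[
\rho\colon\RR^m\longrightarrow\RR^m/(E\RR^2+\RR s)\simeq\RR^{m-3}
\]
be the quotient map, and let $\mathcal Z$ be the zonotope $\rho\big([-\frac12,\frac12]^m\big)$.

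\begin{corollary}\label{cor:Zonotope}
In the situation of Theorem~\ref{thm:Main}, the faces of $G$ are in bijection with the set
\[
\big\{y\in\Lambda/E\ZZ^2\ \big|\ \rho(y-b)\in\mathcal Z\big\}.
\]
This set has exactly $2\area(\N)$ elements, and the order map embeds $\pi_0(\T^2\setminus\Cb)$ into it.
\end{corollary}

\begin{proof}
Condition \eqref{eqn:Threshold} says that $|\ell_j(\theta)+ts_j-y_j|\leq\frac12$ for all $j$. Hence $y\in\Lambda$ is a minimizer at some point if and only if $\rho(y-b)\in\mathcal Z$. For generic $(b,s)$, these vectors correspond bijectively to the faces in $\RR^2$, and $F_y+\mu=F_{y+E\mu}$. The remaining claims follow from Theorem~\ref{thm:Main}.
\end{proof}

\end{document}
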